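# Global Thermodynamic Interpretation of the Kompaneets–Chernov–Kantowski–Sachs Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Kompaneets–Chernov–Kantowski–Sachs solution is known to be, formally, the isentropic limit of a family of inhomogeneous T-models. We determine when these T-models can be chosen to fulfill the energy, positivity, compressibility, and stability conditions at every event. For an arbitrary physical isentrope with positive pressure, and for the three symmetries, this is possible on a time interval if, and only if, the expansion does not vanish on it. Thus, the plane and hyperbolic solutions admit this interpretation from the big bang to the infinite future. The spherical ones admit it on the whole expanding phase and on the whole contracting phase, but never across the instant of maximal volume. Models with inhomogeneities of arbitrary amplitude and with a cosmological constant are also obtained, and an elementary example is given.

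**Keywords:** thermodynamic solutions; T-models; compressibility conditions; Kantowski–Sachs models

## 1. Introduction

The Kompaneets–Chernov–Kantowski–Sachs (KCKS) metrics [1,2] describe spatially homogeneous, anisotropic universes with spherical, plane, or hyperbolic symmetry. If the scale factor along the preferred direction is allowed to depend on position, one obtains the T-models [3,4]. These perfect fluid solutions contain an arbitrary function $Q(r)$, and they have a homogeneous pressure but an inhomogeneous energy density. Finding a reasonable equation of state for solutions of this kind is an old difficulty [4,5].

The hydrodynamic approach to local thermal equilibrium by Coll, Ferrando, and Sáez [6] led to progress on this question. Ferrando and Mengual obtained the speed of sound and all the thermodynamic schemes of a T-model [7], as well as the general solution of its field equations [8] (see also [9]). Mengual and Ferrando then showed that every KCKS solution is the isentropic limit of a family of thermodynamic T-models [10].

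That result guarantees the thermodynamic *identities*. The *inequalities* required of a physical fluid have been examined only for particular metric functions. The best understood case is that of the ideal T-models, which have plane symmetry and a power-law scale factor, and which meet these inequalities in wide domains [7,10,11]. The spherical and hyperbolic examples analyzed in [8] behave well only in limited regions.

In this paper, we settle the question for an arbitrary physical isentrope and for the three symmetries. We prove that *a physical KCKS solution is, on a time interval, the isentropic limit of T-models that meet all these inequalities everywhere if, and only if, its expansion has no zero on that interval.* The T-models are not truncated: their fluid lines are followed back to the curvature singularity. The interpretation in [10] thus holds globally and physically for the plane and hyperbolic solutions, whereas it breaks down at the turning point of every spherical one.

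We first specify the physical requirements.

### 1.1. Macroscopic Conditions and Admissible Solutions

We use units with $8\pi G=c=1$. A simple fluid is defined by its specific enthalpy $h(p,s)$ as a function of the pressure and the specific entropy. The matter density, the temperature, and the energy density are

$$\frac1n=h_p,\qquad \Theta=h_s,\qquad \rho=nh-p, \tag{1}$$

where these subscripts denote partial derivatives. The *energy conditions* [12] and the *positivity conditions* are

$${\rm E}:\ \ -\rho<p\le\rho;\qquad\qquad {\rm P}:\ \ \Theta>0,\quad \rho>n>0. \tag{2}$$

The *compressibility conditions* of Israel and Lichnerowicz [13,14] are

$${\rm H}_1:\ \ (h/n)_p<0,\quad (h/n)_{pp}>0;\qquad\qquad {\rm H}_2:\ \ (h/n)_s>0. \tag{3}$$

Let $\chi=(\partial p/\partial\rho)_s$ be the square of the speed of sound. Conditions ${\rm H}_1$ are equivalent to [15]

$$0<\chi<1,\qquad \Gamma\equiv\Big(\frac{\partial\ln\chi}{\partial\ln n}\Big)_s+2(1-\chi)>0. \tag{4}$$

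Indeed, $(h/n)_p=(1-1/\chi)/n^2$ and $(h/n)_{pp}=\Gamma/[n^2(\rho+p)\chi^2]$.

These are the conditions considered in [10]. We add *thermal stability*,

$${\rm TS}:\ \ h_{ss}>0, \tag{5}$$

that is, a positive specific heat $\Theta/h_{ss}$ at constant pressure.

We call a perfect fluid solution *admissible* if it is the evolution of a simple fluid $h(p,s)$, with $s$ constant along each fluid line, and E, P, ${\rm H}_1$, ${\rm H}_2$, and TS hold at all of its events.

### 1.2. Physical Isentropes

The source of a KCKS solution follows a single isentrope. We call *physical isentrope* a smooth function $\rho(n)$, $0<n<\infty$, whose pressure $p=n\rho'(n)-\rho$ is positive and unbounded, and which fulfills E, ${\rm H}_1$, and $\rho>n$. Since $\rho-p$ is then non-negative and strictly increasing, we have $p<\rho$.

For example, a classical ideal gas with adiabatic index $1<\gamma\le2$ has the isentropes

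$$p=Kn^\gamma,\qquad \rho=n+\frac{p}{\gamma-1},\qquad \chi=\frac{\gamma p}{\rho+p}<\gamma-1,\qquad \Gamma=\gamma+1-3\chi>4-2\gamma, \tag{6}$$

and they are physical. So is the isentrope of the degenerate Fermi gas. There, $\chi$ increases with $n$ and stays below $1/3$, so that $\Gamma>4/3$.

A *physical KCKS solution* is a KCKS solution whose source follows a physical isentrope, taken on its maximal interval $]\tau_-,\tau_+[$ of proper time.

### 1.3. About This Paper

Section 2 contains the proof of the main result, which is stated at its end as Theorem 1. First, we collect the field equations and describe the lifetime of a physical KCKS solution. Second, we obtain two identities that compare an arbitrary fluid line of a T-model with the homogeneous solution. They control ${\rm H}_1$ near the singularity, at late times, and near the turning point, where continuity in $Q$ is not enough. Third, we construct a thermodynamic scheme that meets the remaining conditions. Finally, we show that a zero of the expansion is an obstruction.

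In Section 3, we consider large amplitudes and a cosmological constant, we show that the sign imposed on $Q$ cannot in general be relaxed, and we present explicit plane models. Section 4 comments on the scope of the results.

## 2. The KCKS Solutions as the Isentropic Limit of Admissible T-Models

The main result concerns the Einstein equations without a cosmological constant, as in [10]. For later use, Sections 2.1–2.4 allow $\Lambda\ge0$ in the plane and hyperbolic cases. In the spherical case, $\Lambda=0$ throughout.

### 2.1. Field Equations of the T-Models

In terms of the proper time of the fluid, a T-model has the line element

$$ds^2=-d\tau^2+\omega^2(\tau,r)\,dr^2+Y^2(\tau)\,\frac{dx^2+dy^2}{[1+\frac k4(x^2+y^2)]^2},\qquad k=0,\pm1, \tag{7}$$

with $\omega,Y>0$. It is a KCKS metric when $\omega$ factorizes. A dot denotes $\partial_\tau$, and we define

$$H=\frac{\dot Y}{Y},\quad \kappa=\frac{k}{Y^2},\quad V=Y^2\omega,\quad \theta=\frac{\dot V}{V},\quad \sigma=\theta-3H,\quad w=\rho+p. \tag{8}$$

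Here, $\theta$ is the expansion and $\sigma=\dot\omega/\omega-H$ measures the shear. The field equations are (see [7] for $\Lambda=0$)

$$\ddot\omega+H\dot\omega-\Big(\frac{\ddot Y}{Y}+H^2+\kappa\Big)\omega=0, \tag{9}$$

$$p=\Lambda-2\frac{\ddot Y}{Y}-H^2-\kappa,\qquad \rho=2H\theta-3H^2+\kappa-\Lambda. \tag{10}$$

They imply $\dot\rho=-w\theta$ and, by direct substitution,

$$\theta^2=3(\rho+\Lambda-\kappa)+\sigma^2,\qquad \dot\theta=\Lambda-\tfrac13\theta^2-\tfrac23\sigma^2-\tfrac12(\rho+3p), \tag{11}$$

$$\dot\theta+\theta^2=\tfrac32(\rho-p)+3\Lambda-2\kappa=3H\theta-\tfrac12M, \tag{12}$$

where

$$M\equiv9H^2+3(p-\Lambda)+\kappa=3w-2\kappa-6H\sigma. \tag{13}$$

The first expression shows that $M$ depends only on $\tau$. We will also use the following consequences of (9) and (10):

$$\partial_\tau(V\sigma)=k\omega,\qquad \dot m=-pY^2\dot Y,\qquad m\equiv Y(\dot Y^2+k)-\tfrac13\Lambda Y^3, \tag{14}$$

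$$h\equiv wV=2Y(\dot Y\dot\omega-\ddot Y\omega),\qquad \dot h=V\dot p,\qquad \partial_\tau\Big(\frac{\dot Y}{\omega}\Big)=-\frac{h}{2Y\omega^2}. \tag{15}$$

The density $n=1/V$ is conserved, and $h$ is the corresponding specific enthalpy. Note that $h$ is linear in $\omega$.

### 2.2. Lifetime of a Physical KCKS Solution

Results on the singularities and the recollapse of these models are well known [16–18]. We include a short derivation under our precise hypotheses.

Consider a physical KCKS solution, and scale $r$ so that $n=1/V$. Equation (9) and the first equation in (10), with $p=p(1/V)$, form a smooth autonomous system for $(Y,\dot Y,\omega,\dot\omega)$ in the region $Y,\omega>0$. The second equation in (10) is a constraint preserved by this system.

If $k\le0$, (10) gives $H\theta>0$, and we orient time so that $H>0$ and $\theta>0$. From (11), $\theta^2>3\Lambda$ and $\dot\theta<\Lambda-\theta^2/3<0$. Hence, $\dot\theta\le-c\,\theta^2$, with $c>0$, before any given instant, and $\tau_-$ is finite.

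If $k=1$, we have $\dot\theta<0$ and $\ddot Y<-1/(2Y)$. If $\tau_+$ were infinite, concavity would give $Y=O(\tau)$ and then $\dot Y\to-\infty$, which contradicts $Y>0$. Thus, $\tau_+$ is finite, and so is $\tau_-$ by time reversal.

We now show that $V\to0$ at every finite endpoint. Reversing time if necessary, let it be $\tau_-$. Since $\ln V$ is concave, $V$ has a finite limit there. Suppose that this limit is positive, so that $p$ is bounded. The function $\dot Y$ has a constant sign near $\tau_-$, because it has no zeros if $k\le0$ and it is strictly decreasing if $k=1$. There are two cases:

(i) If $\dot Y>0$, then $Y$ is bounded near $\tau_-$, and so are $m$ and $Y\dot Y^2$ by (14). By (15), $\dot Y/\omega$ decreases, so $\omega\le c\dot Y$ near $\tau_-$. Then, $V\le cY^2\dot Y\le c'Y^{3/2}$, and $Y$ stays away from zero.

(ii) If $\dot Y<0$, then $Y$ stays away from zero and $m$ is bounded above near $\tau_-$. Thus, $\dot Y^2\le c+\Lambda Y^2/3$, and $Y$ is bounded.

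In both cases, $Y$, $1/Y$, $\dot Y$, and $\ddot Y$ are bounded. The linear equation (9) then bounds $\omega$ and $\dot\omega$, while $\omega=V/Y^2$ stays away from zero. The solution can therefore be extended, which contradicts its maximality.

It follows that $\tau_+=\infty$ if $k\le0$, because $V$ increases. If $k=1$, $V$ vanishes at both ends, and $\theta$ has exactly one zero. In this case, $\dot Y>0$ near $\tau_-$, since otherwise (10) would give $\rho\le\kappa$ there, with $\kappa$ bounded. We have shown the following.

**Proposition 1.** *A physical KCKS solution starts at a finite time $\tau_-$, where $n$, $\rho$, and $p$ diverge. If $k\le0$, then $\tau_+=\infty$ and $H,\theta>0$ at all times, for a suitable time orientation. If $k=1$, then $\tau_+$ is finite, $H>0$ near $\tau_-$, and $\theta$ decreases strictly and vanishes at exactly one instant $\tau_m$.*

### 2.3. Hydrodynamic Constraints: A Comparison Principle

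From now on, the subscript $0$ labels the quantities of the KCKS solution. Reduction of order in (9), as in the Herlt algorithm [8,19], gives the T-models

$$\omega=\omega_0(\tau)\,[1-Q(r)J(\tau)],\qquad \dot J=-\frac{1}{Y\omega_0^2}. \tag{16}$$

They are regular where $QJ<1$, and they share the functions $Y$, $p$, and $M$ with the KCKS solution. The additive constant in $J$ will be fixed in Section 2.4.

We say that the KCKS solution is the *isentropic limit of admissible T-models* on an open interval $I$ if the time orientation, the function $J$, and a number $Q_*>0$ can be chosen with the following property: for every smooth $Q(r)$ with $0\le Q<Q_*$, the model (16) is admissible on the whole domain $\{\tau\in I,\ QJ<1\}$.

We work at times where $\theta_0>0$, so that $\dot p=-\chi_0w_0\theta_0<0$. From (8) and (10), for $Q\ge0$,

$$\theta=\theta_0+\delta,\qquad \rho=\rho_0+2H\delta,\qquad \delta\equiv\frac{Q}{Y\omega_0^2(1-QJ)}\ge0. \tag{17}$$

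In particular, the model is inhomogeneous whenever $Q(r)$ is not constant.

In any thermodynamic scheme, the fluid lines are isentropes and $\dot n=-n\theta$. Therefore, where $w>0$,

$$\chi=-\frac{\dot p}{w\theta},\qquad \Gamma=-\frac{\dot\chi}{\chi\theta}+2(1-\chi). \tag{18}$$

Since $\dot w=-(1+\chi)w\theta$, we have $\dot\chi/\chi=\ddot p/\dot p+(1+\chi)\theta-\dot\theta/\theta$. Substituting this into (18) and using (12), we obtain

$$\theta\,\Gamma=-\frac{\ddot p}{\dot p}+\frac{\dot\theta+\theta^2}{\theta}-3\chi\theta=\Big(3H-\frac{\ddot p}{\dot p}\Big)-\frac{M}{2\theta}+\frac{3\dot p}{w}. \tag{19}$$

The term in parentheses contains the highest derivatives of the metric, but it does not depend on $Q$. It cancels when we subtract the same equation for $Q=0$. In this way, (17)–(19) lead to the identities

$$\frac{\chi_0}{\chi}=1+\frac{\delta}{w_0\theta_0}\,A,\qquad A\equiv w_0+2H\theta, \tag{20}$$

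$$\theta\,\Gamma=\theta_0\Gamma_0+\frac{\delta}{2\theta\theta_0}\,B,\qquad B\equiv M+\frac{12\chi_0H\theta_0^2\,\theta}{w}. \tag{21}$$

If $H>0$, then $\rho\ge\rho_0>p$, $A>0$, and $B>M$. Consequently, we have the following comparison principle.

**Proposition 2.** *At any instant with $\theta_0>0$ and $H>0$, every fluid line with $Q\ge0$ and $QJ<1$ fulfills $0<p<\rho$ and $0<\chi\le\chi_0<1$. If, in addition, $M\ge0$ at that instant, it also fulfills $\Gamma>0$.*

No smallness of $Q$ or of $\delta$ is required. This matters because $\delta$ diverges where $QJ\to1$, however small $Q$ is.

### 2.4. Thermodynamic Constraints: A Scheme with Constant Specific Heat

Suppose that $J>0$. The linear expression $h$ in (15), evaluated on the solution $\omega_0J$ of (9), is

$$\lambda\equiv h_0J-2\frac{\dot Y}{\omega_0},\qquad\text{and}\qquad \dot\lambda=V_0J\dot p<0. \tag{22}$$

Since $\dot p<0$, the functions of $\tau$ can be regarded as smooth functions of $p$. Given constants $Q_*>0$, $c_p>0$, and $s_0$, we define a simple fluid by

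$$h(p,s)=h_0(p)-Q(s)\lambda(p),\qquad Q(s)=Q_*\big[1-e^{(s-s_0)/c_p}\big],\qquad s\le s_0. \tag{23}$$

Every function $Q(r)$ with $0\le Q<Q_*$ determines an entropy $s(r)$, and $s=s_0$ on the KCKS solution.

By (15) and (22), $h_p=V_0(1-QJ)=V$ and $h=wV$. Thus, (1) gives $n=1/V$ and reproduces the energy density of the T-model. This is one of the schemes in the general family of [7]. Moreover,

$$\Theta=\frac{Q_*-Q}{c_p}\,\lambda,\qquad h_{ss}=\frac{\Theta}{c_p},\qquad (h/n)_s=\Theta V+\frac{Q_*-Q}{c_p}\,hV_0J. \tag{24}$$

Hence, where E holds, conditions P, ${\rm H}_2$, and TS follow from

$$J>0,\qquad \lambda>0,\qquad \rho V>1. \tag{25}$$

These three functions decrease along the fluid lines, by (16), (22), and $\partial_\tau(\rho V)=-pV\theta<0$. So it suffices to control them at the future end of the expansion.

*Case $k\le0$.* By (15), both $z\equiv\dot Y/\omega_0>0$ and $h_0>1$ decrease. Let $z_\infty\ge0$ and $h_\infty\ge1$ be their limits. Since $|\dot J|=2|\dot z|/h_0$ is integrable at infinity, we can fix $J$ by

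$$J_\infty\equiv\lim_{\tau\to\infty}J=\frac{2z_\infty}{h_\infty}. \tag{26}$$

Then, $J>0$ and $\lambda$ decreases to zero, so $\lambda>0$. If $Q_*J_\infty\le1$, every line with $0\le Q<Q_*$ reaches $\tau=\infty$, and along it,

$$\rho V=\rho_0V_0-Q\lambda+QpV_0J>1-Q\lambda.$$

The strictly decreasing function $\rho V$ thus has a limit not less than $1$, and (25) holds.

When $\Lambda=0$, this places no restriction on $Q_*$. Indeed, $m$ decreases and $Y$ increases, so $\dot Y^2=m/Y-k$ is bounded at late times and $Y\dot Y^2=O(\tau)$. Then, $\partial_\tau(1/z)=h_0/(2Y\dot Y^2)$ is not integrable, and $z_\infty=J_\infty=0$.

*Case $k=1$.* We take $J(\tau_m)>0$ large enough to have $\lambda(\tau_m)>0$. For small $Q_*$, continuity gives $QJ<1$ and $\rho V>1$ at $\tau_m$ for all $0\le Q\le Q_*$. Then, (25) holds at all earlier events.

We have thus obtained the following.

**Proposition 3.** *With the above choice of $J$, the scheme (23) fulfills P, ${\rm H}_2$, and TS at every event of the expanding phase where E holds. If $k\le0$, this is true whenever $Q_*J_\infty\le1$, and thus for every $Q_*$ if $\Lambda=0$. If $k=1$, it is true for small $Q_*$.*

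### 2.5. Admissible T-Models for the Three Symmetries

We now set $\Lambda=0$. By Proposition 3, it remains to establish E and ${\rm H}_1$ on the whole expanding phase.

*Plane symmetry.* Here, $H>0$ and $M=9H^2+3p>0$ at all times. Proposition 2 gives E and ${\rm H}_1$ everywhere, for any $Q_*$.

*Hyperbolic symmetry.* Again $H>0$, so only $\Gamma>0$ is in question. We claim that $M>0$ outside a compact time interval.

Consider first late times. By (14), $\partial_\tau(V_0\sigma_0)=-\omega_0<0$. If $\sigma_0$ were always positive, $\omega_0$ would increase and $V_0\sigma_0$ would tend to $-\infty$, a contradiction. Hence, $\sigma_0\le0$ from some instant on, and the second expression in (13) gives $M>0$.

Consider now early times. If $m>0$ at some instant, then $m>0$ before it, so that $\dot Y>1$ and $M>8/Y^2$ there. Otherwise, $\dot Y\le1$ at all times, and (15) gives

$$\partial_\tau\Big(\frac{\omega_0}{\dot Y}\Big)=\frac{h_0}{2Y\dot Y^2}\ge\frac{\dot Y}{2Y}.$$

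Since $\omega_0/\dot Y>0$, integration shows that $\ln Y$ is bounded below as $\tau\to\tau_-$. Then, $M>3p-1/Y^2\to\infty$. This proves the claim.

Outside the compact interval, Proposition 2 gives $\Gamma>0$ for every $Q\ge0$. Inside it, $J$ is bounded and $\Gamma$ is continuous in $(\tau,Q)$ near $Q=0$, where it equals $\Gamma_0>0$. So $\Gamma>0$ there too if $Q_*$ is small.

*Spherical symmetry.* Now, $M>0$ always, but $H$ may become negative before $\tau_m$. We divide the expanding phase into three parts.

First, choose $\tau_1<\tau_m$ such that $H>0$ on $]\tau_-,\tau_1]$. Proposition 2 applies on this interval.

Second, the functions $\rho-p$, $A$, and $B$ are continuous in $(\tau,Q)$ at $(\tau_m,0)$. At this point, $\theta=\theta_0=0$, and they take the positive values $\rho_0-p$, $w_0$, and $M$. They therefore remain positive for $\tau_2\le\tau\le\tau_m$ and $0\le Q\le Q_*$, for some $\tau_2\in\,]\tau_1,\tau_m[$ and small $Q_*$. For $\tau_2\le\tau<\tau_m$, the identities (20) and (21) then give $0<\chi\le\chi_0$ and $\Gamma>0$.

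Third, on $[\tau_1,\tau_2]$ we have $\theta_0>0$, and the KCKS solution fulfills E and ${\rm H}_1$ strictly. After reducing $Q_*$, we have $Q_*J<1$ on this interval, and the inequalities persist by continuity.

This covers $]\tau_-,\tau_m[$. The contracting phase follows by time reversal.

In the three cases, the fluid lines have been followed as far back as they exist. If $QJ<1$ at all times on a line, then $\rho\ge\rho_0\to\infty$ as $\tau\to\tau_-$. Otherwise, the line starts at the instant where $QJ=1$. There, $H>0$ and $\delta\to\infty$, so again $\rho\to\infty$.

### 2.6. The Obstruction at Vanishing Expansion

Consider any T-model with $w>0$ and a finite, positive $\chi$. Then,

$$\dot p(\tau)=-\chi\,w\,\theta. \tag{27}$$

Suppose that $\theta$ vanishes at one event, at time $\tau_*$. Then, $\dot p(\tau_*)=0$, and (27) forces $\theta=0$ on the whole slice $\tau=\tau_*$. That is, $\dot\omega=-2H\omega$ on this slice. By uniqueness for the linear equation (9), $\omega(\tau,r)=\omega(\tau_*,r)f(\tau)$, with $f$ independent of $r$. We have proved the following.

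**Proposition 4.** *If the expansion of an admissible T-model vanishes at one event, then the fluid lines that meet the slice of that event form a spatially homogeneous solution.*

Now take a spherical physical KCKS solution. Its expansion changes sign at $\tau_m$. The same is true of any T-model whose functions $Y$ and $\omega$ are $C^1$-close to those of this solution on an interval $[\tau_m-\varepsilon,\tau_m+\varepsilon]$. Such a model is therefore either homogeneous or not admissible. This excludes the models (16) for either sign of $Q$ and any choice of $J$, and also the nearby T-models with a different $Y$.

The failure is easy to locate in (16). For small $Q\ne0$, the expansion has a simple zero near $\tau_m$. This zero is not $\tau_m$ itself, because $\delta\neq0$, and so $\dot p\ne0$ there. By (18), $\chi$ tends to $+\infty$ on one side of it and to $-\infty$ on the other. No choice of thermodynamic scheme can change this.

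Together with Section 2.5, this completes the proof of our main result.

**Theorem 1.** *Let $\Lambda=0$. A physical KCKS solution is the isentropic limit of admissible T-models on an open time interval if, and only if, its expansion does not vanish on that interval. More precisely, the T-models (16) with the equation of state (23) are admissible in the following domains:*

*(i) If $k=0$, on the whole spacetime, for every bounded $Q(r)\ge0$.*

*(ii) If $k=-1$, on the whole spacetime, for every $Q(r)$ with $0\le Q<Q_*$, for some $Q_*>0$.*

*(iii) If $k=1$, on the whole expanding phase $\tau<\tau_m$, for every $Q(r)$ with $0\le Q<Q_*$, for some $Q_*>0$. The time-reversed construction covers the contracting phase. No inhomogeneous admissible T-model is $C^1$-close to the KCKS solution around $\tau_m$.*

*In the expanding models, every fluid line starts at a curvature singularity. In cases (i) and (ii), it has infinite proper length to the future.*

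## 3. Further Results and Explicit Models

### 3.1. Arbitrary Amplitude and Cosmological Constant

In case (ii), we needed a small amplitude only because $M$ can be negative. A mild lower bound on $\Gamma_0$ removes this restriction, even in the presence of a cosmological constant.

Let $k\le0$, $\Lambda\ge0$, and $L\equiv\Lambda-\kappa\ge0$. From (10) and (13), we have $2H\theta_0>L+3H^2$ and $M>9H^2-3L$. Therefore,

$$4H^2(\theta_0^2+2M)>(L+3H^2)^2+8H^2(9H^2-3L)=(L-9H^2)^2\ge0. \tag{28}$$

Thus, $B>M>-\theta_0^2/2$. Since $0\le\delta<\theta$, (21) gives

$$\theta\,\Gamma>\theta_0\big(\Gamma_0-\tfrac14\big). \tag{29}$$

The remaining conditions follow from Propositions 2 and 3, and we obtain the following.

**Theorem 2.** *Consider a physical KCKS solution with $k\le0$ and $\Lambda\ge0$ whose isentrope fulfills $\Gamma\ge1/4$. Then, the T-models (16) with the equation of state (23) and $0\le Q(r)<Q_*$ are admissible on the whole spacetime, for every $Q_*$ with $Q_*J_\infty\le1$.*

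The bound on $Q_*$ excludes no fluid line, because the domain $QJ<1$ is empty when $QJ_\infty\ge1$. By (6), the theorem applies to the isentropes of the classical ideal gases with $\gamma\le15/8$, including the monoatomic and diatomic ones. It also applies to the degenerate Fermi gas.

### 3.2. The Sign of the Function $Q$

Our T-models approach the KCKS solution from one side, $Q\ge0$. In general, this cannot be avoided.

Let $k\le0$, and suppose that the initial singularity is of pancake type, that is, $Y\to Y_->0$. By (12), $\ddot V_0>0$, so $0<\dot V_0\le c$ near $\tau_-$. Then,

$$-\dot J=\frac{Y^3}{V_0^2}\ge\frac{Y_-^3}{c}\,\frac{\dot V_0}{V_0^2},\qquad\text{and hence}\qquad \liminf_{\tau\to\tau_-}V_0J\ge\frac{Y_-^3}{c}>0. \tag{30}$$

A fluid line with $Q<0$ exists for all $\tau>\tau_-$, and its volume $V>|Q|V_0J$ stays away from zero.

Suppose that E and ${\rm H}_1$ held on this line. Then, $\rho\ge p$ would grow monotonically to infinity toward $\tau_-$. Since $-d\ln V/d\rho=1/w\ge1/(2\rho)$, we would have $V\to0$, a contradiction. Thus, we have the following.

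**Proposition 5.** *If a physical KCKS solution with $k\le0$ has a pancake singularity, every fluid line of (16) with $Q<0$ violates E or ${\rm H}_1$ at some event.*

### 3.3. Plane Models Built on a Classical Ideal Gas Isentrope

For $k=\Lambda=0$, the whole construction reduces to the usual Bianchi type I quadrature (see, for example, [20]). We take the matter density $\nu=1/V_0$ of the KCKS solution as the time coordinate. By (14), $\sigma_0=\Sigma\nu$, with $\Sigma$ constant. By (11), we can then write

$$\theta_0(\nu)=\sqrt{3\rho_0(\nu)+\Sigma^2\nu^2},\qquad \xi(\nu)\equiv\int_0^\nu\frac{d\nu'}{\theta_0(\nu')}. \tag{31}$$

The integral converges because $\rho_0>\nu$. Since $d\tau=-d\nu/(\nu\theta_0)$, we can scale the spatial coordinates so that $\omega_0/Y=e^{-\Sigma\xi}$. Then, $dJ=e^{\Sigma\xi}d\xi$, and the models in Theorem 1(i) become

$$ds^2=-\frac{d\nu^2}{\nu^2\theta_0^2}+\Big(\frac{e^{\Sigma\xi}}{\nu}\Big)^{2/3}\Big\{e^{-2\Sigma\xi}\,[1-Q(r)J]^2dr^2+dx^2+dy^2\Big\},\qquad J=\frac{e^{\Sigma\xi}-1}{\Sigma}, \tag{32}$$

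with $J=\xi$ if $\Sigma=0$. For the monoatomic gas, whose homogeneous solution was integrated numerically in [10], $\xi$ is an elliptic integral in the variable $\nu^{1/3}$.

An elementary case follows from (6) with $\gamma=3/2$ and $\Sigma=\sqrt3K$. With $t=K\sqrt\nu$, we have $\theta_0=\sqrt3\,t(1+t)/K$ and $e^{\Sigma\xi}=(1+t)^2$. We write $q=Q/\Sigma$, $q_*=Q_*/\Sigma$, and

$$\Delta\equiv1-q(r)\,t\,(2+t).$$

After a constant rescaling of the spatial coordinates, the metric on the domain $t>0$, $\Delta>0$ is

$$ds^2=-\frac{4K^2\,dt^2}{3t^4(1+t)^2}+\Big(1+\frac1t\Big)^{4/3}\Big[\frac{\Delta^2}{(1+t)^4}\,dr^2+dx^2+dy^2\Big], \tag{33}$$

where $t\to0$ is the infinite future. The fluid quantities are

$$p=\frac{t^3}{K^2},\qquad n=\frac{t^2}{K^2\Delta},\qquad \rho=n\,(1+2t-qt^2), \tag{34}$$

$$\Theta=\frac{q_*-q}{c_p}\,t^2(3+t),\qquad \chi=\frac{3t\Delta^2}{2(1-qt)\,[1+3t-qt^2(3+t)]}. \tag{35}$$

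The homogeneous solution $q=0$ has a pancake singularity at $t\to\infty$. Hence, Theorem 1 and Proposition 5 show that, for bounded $q(r)$, the metric (33) is admissible on its whole domain if, and only if, $q(r)\ge0$.

## 4. Ending Comments

We have determined when the interpretation of a physical KCKS solution as the isentropic limit of a T-model is compatible with the macroscopic conditions for physical reality. The only obstruction is a zero of the expansion. It is absent in the plane and hyperbolic cases, and it occurs exactly once in the spherical case. In particular, every physical isentrope generates plane and hyperbolic inhomogeneous exact solutions that are admissible from their initial singularity onward.

The fluid (23) shares one isentrope with the matter from which we start. Away from that isentrope, its speed of sound is fixed by the field equations through (20). For instance, the source of (33) follows the barotropic relation of a classical ideal gas where $q=0$, but it is not a classical ideal gas.

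Our hypotheses leave out the $\gamma$-law, which violates $\rho>n$ at low densities, and the spherical models with $\Lambda>0$. The argument for Proposition 4 also applies to the latter, but their expansion need not be monotonic, and their admissible domains remain to be determined.
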